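# Doubling a letter: a short proof of the collapse threshold for random nilpotent groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cordes, Duchin, Duong, Ho and Sánchez showed that a random nilpotent group is asymptotically almost surely trivial exactly when the number of relators tends to infinity. We prove this using one bijection, $a\mapsto aa$, and one union bound. The proof gives nearly matching upper and lower bounds at every relator length. The same bijection also gives their limiting probabilities that the group is trivial, cyclic or abelian. No central or local limit theorem, mixing theorem or random matrix theorem is used.

## 1. Results and background

Fix $m\ge2$ and $s\ge1$. Let $F$ be the free group on $a_1,\dots,a_m$, and write $\bar w\in\mathbb Z^m$ for the vector of exponent sums of a word $w$. For $\ell\ge2$, a *random relator* is obtained as in [1, §1.1]: choose the length $\ell-1$ or $\ell$ with equal probability, then choose a uniform reduced word of that length. Other conventions are covered at the end of §3.

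For independent random relators $w_1,\dots,w_r$, put
$$
\Gamma=F/\langle\!\langle w_1,\dots,w_r\rangle\!\rangle,\qquad
G=\Gamma/\gamma_{s+1}\Gamma,\qquad
H=\mathbb Z^m/\langle\bar w_1,\dots,\bar w_r\rangle ,
$$
where $\gamma_j$ denotes the lower central series. Thus $G$ is the *random nilpotent group*: the free nilpotent group of rank $m$ and step $s$, modulo the relators. The group $H$ is the abelianization of both $\Gamma$ and $G$. Throughout, $p$ denotes a prime and
$$\varepsilon=10m^2/\sqrt\ell .$$

**Theorem 1.** There is a constant $C_m$ such that, for all $\ell\ge2$ and $r\ge1$,
$$
2^{-r}\ \le\ \mathbb P(G\ne1)=\mathbb P(\Gamma\text{ is not perfect})=\mathbb P(H\neq0)\ \le\ C_m\left(\tfrac12+\varepsilon\right)^r .
$$
Consequently, if $r=r(\ell)$ and $\ell\to\infty$, then $G$ is trivial (equivalently, $\Gamma$ is perfect) with probability tending to $1$ if and only if $r(\ell)\to\infty$.

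The last sentence is the main theorem of [1, §6]. That paper also computes limiting probabilities for fixed $r$, which we recover in §4.

**Theorem 2.** Fix $r\geq1$ and let $\ell\to\infty$.

**(a)** For $0\le d\le m$, the probability that $G$ can be generated by $d$ elements tends to $\prod_p\rho_p$. Here $\rho_p$ is the probability that a uniform $m\times r$ matrix over $\mathbb F_p$ has rank at least $m-d$. In particular, for $r>m$,
$$\mathbb P(G=1)\to\prod_{j=r-m+1}^r\zeta(j)^{-1}.$$

**(b)** If $s\ge2$ and $r\le m$, then $\mathbb P(G\text{ is abelian but not cyclic})\le r\varepsilon$, and
$$
\mathbb P(G\text{ is abelian})\longrightarrow
\begin{cases}
0,&r\le m-2,\\[2pt]
\prod_{j=2}^m\zeta(j)^{-1},&r=m-1,\\[2pt]
\prod_{j=2}^m\zeta(j)^{-1}\prod_p\left(1+\dfrac{p^{-1}-p^{-m}}{p-1}\right),&r=m.
\end{cases}
$$

The last expression tends to $0.8469\ldots$ as $m\to\infty$.

### Previous work

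Ollivier [8] showed that random quotients of $\mathbb Z^m$ collapse when there are exponentially many relators. The sharp threshold is due to [1], which gives two arguments. I know of no simpler one in the literature.

The first argument groups the vectors $\bar w_j$ into square matrices and finds the limiting probability that their determinants are coprime. It uses a mixing theorem for walks on discrete tori, a local limit theorem, a monotonicity property of the walk, and separate estimates in four ranges of primes. The appendix of [1] carries this out for unreduced words and only indicates the changes needed for reduced words.

The second argument quotes densities for integer matrices drawn uniformly from a large box [7, 12], which are proved by sieving; see also Ekedahl [4]. These densities must then be transferred from boxes to words. For one relator, Kapovich, Rivin, Schupp and Shpilrain [6] had carried out such a transfer, using the local limit theorem of Rivin [9] and Sharp [11].

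In [1], Theorem 2 rests on the same densities, and part (b) also uses Romanovskii's Freiheitssatz for nilpotent groups. That the relation matrix has full rank with probability tending to $1$ is also proved in [5].

### What is new

The contribution is the proof, together with the explicit bounds. Its only probabilistic input is that the law of $\bar w$ barely changes under a unit translation (Lemma 3), which we prove by double counting, directly for reduced words. This estimate is uniform over all primes, so no ranges of primes and no Euler product are needed for the threshold. Sections 2 and 3 are the complete proof of Theorem 1. In Theorem 2, a short argument with $3\times3$ matrices replaces the Freiheitssatz.

The general devices have precedents. Bounding the effect of a translation by the variance of the number of available moves is an idea from Stein's method; see Röllin and Ross [10, §3]. The decay estimate (2) is standard; compare [3]. A union bound over maximal subgroups is the usual approach to random generation, as in Dixon [2]. Section 4.2 is an elementary form of Ekedahl's sieve [4], and §4.3 is a concrete form of the classical Schur multiplier bound on the number of relators.

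## 2. Doubling a letter

Let $\mu$ be the law of $\bar w$ for a random relator $w$, and let $e_i=\bar a_i$.

**Lemma 3.** For each $i$, $\displaystyle\sum_{x\in\mathbb Z^m}|\mu(x+e_i)-\mu(x)|\le\varepsilon$.

*Proof.* Put $n=\ell-1$ and $q=2m-1$. Let $u$ and $v$ be uniform reduced words of lengths $n$ and $n+1$. Let $\mu_n$ and $\mu_{n+1}$ be the laws of $\bar u$ and $\bar v$. Fix a letter $a\in\{a_1^{\pm1},\dots,a_m^{\pm1}\}$. Let $A$ count the occurrences of $a$ in $u$, and let $B$ count the possibly overlapping occurrences of $aa$ in $v$.

Doubling the marked letter is a bijection
$$
\{\text{reduced words of length }n\text{ with a marked }a\}\longrightarrow
\{\text{reduced words of length }n+1\text{ with a marked }aa\},
$$
and it adds $\bar a$ to the vector of exponent sums. So the proportion of marked words on the left with vector $x$ equals the proportion on the right with vector $x+\bar a$. That is,
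$$
\mathbb E\left[\frac{A}{\mathbb EA}\,\mathbf 1_{\bar u=x}\right]
=\mathbb E\left[\frac{B}{\mathbb EB}\,\mathbf 1_{\bar v=x+\bar a}\right].
$$
Without the weights $A/\mathbb EA$ and $B/\mathbb EB$, the two sides would be $\mu_n(x)$ and $\mu_{n+1}(x+\bar a)$. Hence
$$
\sum_x|\mu_n(x)-\mu_{n+1}(x+\bar a)|
\le\mathbb E\left|\frac A{\mathbb EA}-1\right|+\mathbb E\left|\frac B{\mathbb EB}-1\right|
\le\frac{\sqrt{\operatorname{Var}A}}{\mathbb EA}+\frac{\sqrt{\operatorname{Var}B}}{\mathbb EB}.
\tag{1}
$$

In a uniform reduced word $z_1z_2\cdots$, each letter is uniform, and the next letter is uniform among the $q$ letters that do not cancel it. Thus $\mathbb EA=n/(2m)$ and $\mathbb EB=n/(2mq)$. Also, conditionally on $z_1,\dots,z_j$, we have for every letter $b$ and every $k\ge j$
$$\mathbb P(z_{k+1}=b)=\frac{1-\mathbb P(z_k=b^{-1})}{q}.$$
Each step therefore divides the largest deviation from $1/(2m)$ by $q$, so
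$$
\left|\mathbb P(z_k=a\mid z_1,\dots,z_j)-\frac1{2m}\right|\le q^{-(k-j)}\qquad(k\ge j).
\tag{2}
$$
It follows that the indicators of an $a$ at positions $j<k$ have covariance at most $q^{-(k-j)}$. The same holds for the indicators of an $aa$ starting at $j$ and at $k$: condition on $z_1,\dots,z_{j+1}$, and gain a factor $1/q$ from the letter $z_{k+1}$. So both variances are at most $n\sum_{h\in\mathbb Z}3^{-|h|}=2n$. Since $n\ge\ell/2$, the right side of (1) is at most
$$
2m(q+1)\sqrt{2/n}\le 4m(q+1)/\sqrt\ell\le\varepsilon .
$$

Finally, $\mu=\frac12(\mu_n+\mu_{n+1})$, so
$$
\mu(x+e_i)-\mu(x)=\tfrac12\big[\mu_{n+1}(x+e_i)-\mu_n(x)\big]+\tfrac12\big[\mu_n(x+e_i)-\mu_{n+1}(x)\big].
$$
Apply (1) with $a=a_i$ to the first bracket and with $a=a_i^{-1}$ to the second. ∎

## 3. Proof of Theorem 1

A nilpotent group equal to its commutator subgroup is trivial. So the conditions "$G=1$", "$\Gamma$ is perfect" and "$H=0$" are equivalent.

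**Lower bound.** With probability $2^{-r}$ every relator has even length. Sending every $a_i$ to $1$ then maps $H$ onto $\mathbb Z/2$.

**Upper bound.** Let $\varphi:\mathbb Z^m\to\mathbb Z/p$ be a nonzero homomorphism, and choose $i$ with $\varphi(e_i)\ne0$. For $t\in\mathbb Z/p$ put $f(t)=\mathbb P\big(\varphi(\bar w)=t\varphi(e_i)\big)$. Lemma 3 gives $\sum_t|f(t+1)-f(t)|\le\varepsilon$, so any two values of $f$ differ by at most $\varepsilon$. Some value is at most $1/p$. Therefore
$$
\mathbb P(\varphi(\bar w)=0)\le\frac1p+\varepsilon .
\tag{3}
$$

If $H\ne0$, then $H$ maps onto $\mathbb Z/p$ for some $p\le\ell^m$. Indeed, if $H$ is infinite, take $p=2$. If $H$ is finite, then $|H|$ divides the determinant of some $m$ linearly independent vectors $\bar w_j$. These vectors have length at most $\ell$, so $|H|\le\ell^m$.

For each $p$ there are fewer than $p^m$ choices of $\varphi$. By (3) and the independence of the relators,
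$$
\mathbb P(H\ne0)\le T(r):=\sum_{p\le\ell^m}p^m\left(\frac1p+\varepsilon\right)^r .
$$
Put $r_0=2m(m+1)$. Then
$$
T(r_0)\le\sum_{p\le\ell^m}p^m\big[(2/p)^{r_0}+(2\varepsilon)^{r_0}\big]
\le 2^{r_0}+\ell^{m(m+1)}(2\varepsilon)^{r_0}=2^{r_0}+(20m^2)^{r_0},
$$
which does not depend on $\ell$. Each further relator multiplies every term of $T$ by at most $\frac12+\varepsilon$. This proves the upper bound for $r\ge r_0$, with $C_m=4^{r_0}+(40m^2)^{r_0}$. For $r<r_0$ the stated bound exceeds $1$.

If $r(\ell)\to\infty$, the upper bound tends to $0$, since eventually $\varepsilon\le\frac14$. Otherwise $r(\ell)$ is bounded along a subsequence, on which the lower bound stays away from $0$. ∎

**Other conventions.** The threshold also holds under the other natural readings of "random relator".

- *Unreduced words.* All proofs in this paper apply with $q=2m$. The letters are independent, so (2) is immediate.
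- *A uniform word among all those of length $\ell-1$ or $\ell$.* This law is a mixture in which ours has weight $2/(q+1)$. If $r\to\infty$, the number of relators drawn from our law tends to infinity in probability, and extra relators only help. Conversely, all lengths are even with probability at least $(q+1)^{-r}$.
- *Distinct relators.* Any fixed number $r'$ of independent relators are distinct with probability tending to $1$. This handles bounded $r$. If $r\to\infty$, use only the first $r'$ relators, and let $\ell\to\infty$ and then $r'\to\infty$.

## 4. Proof of Theorem 2

### 4.1. One entry at a time

Let $M$ be the $m\times r$ matrix with columns $\bar w_j$. By Lemma 3 and the independence of the columns, adding $1$ to a given entry changes the law of $M$ by at most $\varepsilon$ in $L^1$. In particular, for fixed $n$, the law of $M$ modulo $n$ tends to the uniform law, because the masses of neighbouring points differ by at most $\varepsilon$.

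For an entry $\xi$, let $f$ be its conditional law given all other entries, and put $V_\xi=\sum_{t\in\mathbb Z}|f(t+1)-f(t)|$. The $L^1$ bound says exactly that $\mathbb EV_\xi\le\varepsilon$. For all $c$ and $p$,
$$
\mathbb P(\xi\equiv c \bmod p\mid\text{other entries})\le\frac1p+V_\xi,\qquad
\mathbb P(\xi=c\mid\text{other entries})\le V_\xi .
\tag{4}
$$
The first inequality follows as (3) did. The second holds because $f$ has finite support.

A $t\times t$ minor $D$ containing $\xi$ has the form $\pm\Delta\xi+c$, where $\Delta$ is a minor of size $t-1$ and neither $\Delta$ nor $c$ involves $\xi$. (The empty minor is $1$.) By (4), $\mathbb P(D=0)\le\mathbb P(\Delta=0)+\varepsilon$. By induction,
$$
\mathbb P(D=0)\le t\varepsilon .
\tag{5}
$$

### 4.2. Proof of (a)

We recall why $G$ and $H$ need the same number of generators. We show by induction on the class that $K[G,G]=G$ forces $K=G$ for a subgroup $K$. This is clear if $G$ is abelian. Otherwise let $Z$ be the last nontrivial term of the lower central series. Induction gives $G=KZ$. Since $Z$ is central, $[G,G]=[K,K]\le K$, so $K=G$.

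Put $k=m-d$. By the structure theorem for abelian groups, $H$ can be generated by $d$ elements exactly when $M$ has rank at least $k$ modulo every prime. Call this event $E$. For an integer $y\ge2$, let $E_y$ be the same event for the primes $p\le y$ only. Equidistribution modulo $\prod_{p\le y}p$ gives
$$\mathbb P(E_y)\to\prod_{p\le y}\rho_p.$$
If $k>r$ then $\rho_p=0$, and if $k=m=r$ then $\rho_p\le1-1/p$. In both cases $\prod_p\rho_p=0$, and we are done because $E\subseteq E_y$. In all other cases it suffices to prove
$$
\limsup_{\ell\to\infty}\mathbb P(E_y\setminus E)=O_{m,r}(1/y).
\tag{6}
$$

Suppose $M$ has rank $t<k$ modulo some $p>y$. Choose a $t\times t$ minor $\Delta$ not divisible by $p$. There are $(m-t)(r-t)\ge2$ entries in neither its rows nor its columns. Choose two of them, $\xi$ and $\xi'$. Adjoining the row and column of $\xi$, or of $\xi'$, to $\Delta$ gives minors
$$D=\pm\Delta\xi+\cdots,\qquad D'=\pm\Delta\xi'+\cdots .$$
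Both are divisible by $p$, and $D$ does not involve $\xi'$.

There are $O_{m,r}(1)$ choices for the positions of $\Delta,\xi,\xi'$, so fix one. Let $S$ be the set of primes $p>y$ that divide $D$ but not $\Delta$, with $S=\varnothing$ if $D=0$. Since $|D|\le\ell^m$, the set $S$ has at most $m\log_2\ell$ elements, each at most $\ell^m$.

Applying (4) to $\xi$ gives $\mathbb P(p\in S)\le1/p+\varepsilon$. The set $S$ is determined by the entries other than $\xi'$, so applying (4) to $\xi'$ gives
$$
\begin{aligned}
\mathbb P(\text{some }p\in S\text{ divides }D')
&\le\mathbb E\sum_{p\in S}\left(\frac1p+V_{\xi'}\right)\\
&\le\sum_{y<p\le\ell^m}\frac1p\left(\frac1p+\varepsilon\right)+\varepsilon m\log_2\ell
\ \le\ \frac1y+2\varepsilon m\log_2\ell .
\end{aligned}
$$
Also $\mathbb P(D=0)\le m\varepsilon$ by (5). Since $\varepsilon\log\ell\to0$, this proves (6).

For $i\le j$, a uniform $i\times j$ matrix over $\mathbb F_p$ has full rank with probability
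$$
\prod_{h=j-i+1}^{j}(1-p^{-h}),
\tag{7}
$$
as one sees by choosing its rows in turn. Taking $d=0$ gives the stated limit of $\mathbb P(G=1)$. ∎

### 4.3. Proof of (b)

By (5), the vectors $\bar w_1,\dots,\bar w_r$ are linearly independent with probability at least $1-r\varepsilon$. We show that in this case $G$ cannot be abelian and noncyclic.

Suppose it is. Then $G$ maps onto $(\mathbb Z/p)^2$ for some $p$. Let $U$ be the group of upper unitriangular $3\times3$ matrices over $\mathbb F_p$. It has class $2$, and its quotient by its centre $Z$ is $(\mathbb Z/p)^2$. Lift the surjection $F\to G\to U/Z$ to a homomorphism $\pi:F\to U$. Every $\pi(w_j)$ is central, and $\pi$ kills $\gamma_{s+1}F$ because $s\ge2$. Since $\pi(F)Z=U$ is nonabelian, there is $g\in[F,F]$ with $\pi(g)\ne1$.

As $G$ is abelian, $g$ is, modulo $\gamma_{s+1}F$, a product of conjugates of the $w_j^{\pm1}$. Let $n_j$ be the total exponent of $w_j$ in this product. Abelianizing gives $\sum_jn_j\bar w_j=0$, so every $n_j$ is $0$. But the $\pi(w_j)$ are central, so $\pi(g)=\prod_j\pi(w_j)^{n_j}=1$. This is a contradiction.

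The limiting probability of being abelian is therefore that of being cyclic, which is given by (a) with $d=1$. Put $\theta_p=\prod_{j=2}^m(1-p^{-j})$. If $r\le m-2$, then $\rho_p=0$. If $r=m-1$, then $\rho_p=\theta_p$ by (7). If $r=m$, the columns must span either $\mathbb F_p^m$ or one of its $(p^m-1)/(p-1)$ hyperplanes, so (7) gives
$$
\rho_p=\left(1-\frac1p\right)\theta_p+\frac{p^m-1}{p-1}\,p^{-m}\,\theta_p
=\left(1+\frac{p^{-1}-p^{-m}}{p-1}\right)\theta_p .
$$
Since $\prod_p\theta_p=\prod_{j=2}^m\zeta(j)^{-1}$, the three limits follow. ∎
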